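\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\BK}{\mathbb K}
\newcommand{\KK}{\mathcal K}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\adj}{\mathsf A}
\newcommand{\dm}{\succeq}
\newcommand{\CKsub}{\subseteq_{\textnormal{CK}}}
\newcommand{\csa}{$C^*$-al\-ge\-bra}
\newcommand{\cssa}{$C^*$-sub\-al\-ge\-bra}
\newcommand{\spu}{$\sigma_p$-unital}
\newcommand{\clspan}{\overline{\operatorname{span}}}

\title[Morita equivalence and unital graph $C^*$-algebras]
{$C^*$-algebras Morita equivalent to unital graph $C^*$-algebras: a short proof}
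\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph $C^*$-algebras, Morita equivalence, Hilbert modules}
\subjclass[2020]{Primary: 46L55}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arklint, Gabe, and Ruiz that, in the
Morita equivalence class of a unital graph \csa{}, the graph \csa{}s are
exactly the algebras with a countable approximate unit of projections. The
proof gives their description of the graph as well, and their result on
hereditary \cssa{}s follows from it.
\end{abstract}

\maketitle

\section{Introduction}

The class of graph \csa{}s is not closed under Morita equivalence. For
instance, the stabilized CAR algebra belongs to it and the CAR algebra does not.
S.~Arklint, J.~Gabe, and E.~Ruiz proved in \cite[Theorem~6.1]{agr} that when the
graph has finitely many vertices there is just one obstruction: a \csa{} $\A$
that is strongly Morita equivalent to a unital graph \csa{} is a graph \csa{} as
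soon as it has a countable approximate unit of projections. Moreover, a graph
for $\A$ can be found by attaching heads to \emph{any} stably complete graph $G$
in the given stable isomorphism class.

In this paper, we give a simpler proof of the whole of this statement; see
Theorem~\ref{t:main}. The result on hereditary \cssa{}s is recovered in
Corollary~\ref{c:hereditary}.

The outline is that of \cite{agr}, which builds on the work of Arklint and Ruiz
on Cuntz--Krieger algebras \cite{ar}. By the non-stable $K$-theory of
\cite{amp,hlmrt}, the algebra $\A$ is described by countably many projections
$p_v-\sum_{e\in U}s_es_e^*$ in $C^*(G)$. If all the sets $U$ are empty and every
vertex occurs, the graph can be read off. The problem is to remove the sets $U$.
In \cite{agr} this is done by choosing partitioned sequences of coefficients and
sorting the infinite emitters into four categories. Each category has its own
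lemma, and one of them requires automorphisms of $C^*(G)\otimes\BK$, applied
vertex by vertex, whose effect on the other coefficients has to be tracked.

Our main observation is that a single exchange rule (Lemma~\ref{l:repair}) pushes
the whole problem up to finitely many edges \emph{emitted by sources}. There it
disappears, since discarding the range projections of such edges amounts to
deleting them, and this does not change the graph. The corner computation used
here (Lemma~\ref{l:cut}) also yields the existence of stably complete graphs, so
we need no results on move equivalence. Nor do we need multiplier algebras,
stability criteria, or the classification of gauge-invariant ideals. The only
theorems on graph \csa{}s that we quote are Theorems~\ref{t:giut}
and~\ref{t:monoid}. Both hold for all countable graphs, and the proof in
\cite{agr} rests on them too. No result of \cite{agr} is assumed.

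Several ingredients have precedents. The exchange rule extends the computations
in \cite[Lemmas~4.5, 4.8, and~4.9]{agr}, and an infinite rearrangement of
summands, which for us is an Eilenberg swindle, occurs in
\cite[Lemma~4.12]{agr}. The operation in Lemma~\ref{l:cut} combines an
out-splitting \cite{bp} with a collapse \cite{sorensen}. This combination is used
in \cite[Lemma~4.10]{agr} and \cite[Section~3.1]{aer}, and it is close to the
constructions of Crisp and Gow \cite{crisp,cg}. Our construction of stably
complete graphs condenses that of \cite[Proposition~3.10]{agr}. Corners are
treated as endomorphism rings of projective modules by Abrams and Nam \cite{an},
for Leavitt path algebras of finite graphs, and by Abrams, Dokuchaev, and Nam
\cite{adn}, who allow arbitrary graphs and obtain groupoid algebras. We know of
no earlier proof of Theorem~\ref{t:main} other than the original one.

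\section{Definitions and preliminaries}

Graphs $E=(E^0,E^1,r,s)$ are directed and countable, and $\N=\{1,2,\dots\}$. A
vertex $v$ is a \emph{sink}, \emph{regular}, or an \emph{infinite emitter}
according as $s^{-1}(v)$ is empty, finite and nonempty, or infinite; we call this
the \emph{type} of $v$. A \emph{source} is a vertex that receives no edges. The
number of edges from $v$ to $w$ is denoted by $\adj(v,w)$. We write $v\dm w$ if
some path of positive length leads from $v$ to $w$, and $v\geq w$ if $v\dm w$ or
$v=w$. A \emph{cycle} is a closed path of positive length. It is \emph{simple} if
it returns to its base point only at its end, and it is a \emph{loop} if it has
length one. A set $H\subseteq E^0$ is \emph{hereditary} if no edge leaves it, and
then $E_H$ denotes the subgraph $(H,s^{-1}(H))$. We write $F\CKsub E$ if $F$ is a
subgraph with $s_F^{-1}(v)=s_E^{-1}(v)$ for all $v\in F^0$.

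A \emph{Cuntz--Krieger $E$-family} consists of mutually orthogonal projections
$p_v$, $v\in E^0$, and partial isometries $s_e$, $e\in E^1$, with mutually
orthogonal ranges, such that
\[
s_e^*s_e=p_{r(e)},\qquad s_es_e^*\leq p_{s(e)},\qquad
p_v=\sum_{e\in s^{-1}(v)}s_es_e^*\quad\text{for regular }v.
\]
The algebra $C^*(E)$ is generated by a universal such family. Its generators are
nonzero, and it is the closed span of the elements $s_\mu s_\nu^*$, where $\mu$
and $\nu$ are paths, $s_{e_1\cdots e_n}=s_{e_1}\cdots s_{e_n}$, and $s_v=p_v$.
The finite sums of vertex projections form an approximate unit. Thus $C^*(E)$ is
\emph{\spu{}}, meaning that it has a countable approximate unit of projections,
and it is unital when $E^0$ is finite.

\begin{theorem}[{\cite[Theorem~2.1]{bhrs}}]\label{t:giut}
Let $\{q_v,t_e\}$ be a Cuntz--Krieger $E$-family in a \csa{} $\B$, with all
$q_v\neq0$. If there is a continuous circle action $\beta$ on $\B$ with
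$\beta_z(q_v)=q_v$ and $\beta_z(t_e)=zt_e$, then the induced $*$-homomorphism
$C^*(E)\to\B$ is injective.
\end{theorem}

\begin{theorem}[{\cite{amp}, \cite[Theorem~3.4 and Corollary~3.5]{hlmrt}}]
\label{t:monoid}
Every projection in a matrix algebra over $C^*(E)$ is Murray--von Neumann
equivalent to a finite direct sum of projections
\[
p_{v,U}=p_v-\sum_{e\in U}s_es_e^*,
\]
where $U\subseteq s^{-1}(v)$ is finite, and $U=\emptyset$ unless $v$ is an
infinite emitter.
\end{theorem}

We use the basic theory of right Hilbert modules \cite{rw,wo}. Isomorphisms of
Hilbert modules are unitary, so countable direct sums may be regrouped and their
summands replaced by isomorphic ones. A \csa{} is strongly Morita equivalent to
$\B$ exactly when it is isomorphic to the algebra $\KK(X)$ of compact operators
on a full Hilbert $\B$-module $X$. Let $e_{i,j}$, $i,j\geq0$, be matrix units for
the compact operators $\BK$. For projections $a_0,a_1,\ldots$ in $\B$ we have
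\begin{equation}\label{e:matrix}
\KK\Big(\bigoplus_i a_i\B\Big)\cong
\clspan\{a_iba_j\otimes e_{i,j}\mid b\in\B,\ i,j\geq0\}\subseteq\B\otimes\BK .
\end{equation}
In particular, if $\mathfrak C=a\B a$ is a corner containing all the $a_i$, then
\begin{equation}\label{e:corner}
\KK\Big(\bigoplus_i a_i\B\Big)\cong\KK\Big(\bigoplus_i a_i\mathfrak C\Big).
\end{equation}

\section{Cutting edges and stably complete graphs}

\begin{definition}
Let $E$ be a graph with $E^0$ finite. A finite set $T\subseteq E^1$ is
\emph{cuttable} if $r(T)\cap s(T)=\emptyset$. A \emph{block} is then a path of
the form $e$ or $ef$, with $e\notin T$ and $f\in T$. The graph $E/T$ obtained by
\emph{cutting} $T$ has all the vertices of $E$ except the regular vertices $v$
with $s^{-1}(v)\subseteq T$. Its edges are the blocks ending in $(E/T)^0$, with
the source and range they have as paths.
\end{definition}

\begin{lemma}\label{l:cut}
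Let $T$ be cuttable. Then $q=1-\sum_{f\in T}s_fs_f^*$ is a full projection in
$C^*(E)$, and there is an isomorphism $C^*(E/T)\to qC^*(E)q$ taking the
projection of each vertex $v$ to $qp_v$. Every vertex of $E/T$ has the same type
as in $E$.
\end{lemma}

\begin{proof}
We have $qs_e=s_e$ for $e\notin T$, whereas $qs_f=0$ and $s_fq=s_f$ for $f\in T$.
Hence
\begin{equation}\label{e:one}
1=q+\sum_{f\in T}s_fqs_f^*,
\end{equation}
so $q$ is full. The projection $q_v=qp_v$ equals $p_v$ if $v$ is a sink,
dominates $s_es_e^*$ if $v$ emits some $e\notin T$, and is zero otherwise. So
$q_v\neq0$ exactly when $v\in(E/T)^0$.

For a block $\alpha$, put $t_\alpha=s_\alpha q\in qC^*(E)q$. Then
$t_\alpha^*t_\alpha=q_{r(\alpha)}$, so $t_\alpha\neq0$ exactly when $\alpha$ is
an edge of $E/T$. For $e\notin T$, conjugating \eqref{e:one} by $s_e$ gives
\[
s_es_e^*=\sum_{\alpha\text{ begins with }e}t_\alpha t_\alpha^* .
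\]
Thus the set of edges of $E/T$ beginning with $e$ is finite and nonempty, and
types are preserved. The same formula shows that the projections
$t_\alpha t_\alpha^*$ are mutually orthogonal, that
$t_\alpha t_\alpha^*\leq q_{s(\alpha)}$, and that
$q_v=\sum_{s(\alpha)=v}t_\alpha t_\alpha^*$ for regular $v$. We have found a
Cuntz--Krieger $E/T$-family. The induced map $C^*(E/T)\to qC^*(E)q$ is injective
by Theorem~\ref{t:giut}, applied to the action that multiplies $s_e$ by $z$ for
$e\notin T$ and fixes the other generators of $C^*(E)$.

Its image contains $qs_\mu q$ for every path $\mu$. This is clear if $\mu$ is a
vertex or begins with an edge in $T$. Any other $\mu$ is a product
$\alpha_1\cdots\alpha_n$ of blocks, and then
$qs_\mu q=t_{\alpha_1}\cdots t_{\alpha_n}$. Surjectivity follows, because by
\eqref{e:one}
\[
qs_\mu s_\nu^*q=(qs_\mu q)(qs_\nu q)^*
+\sum_{f\in T}(qs_\mu s_fq)(qs_\nu s_fq)^* .\qedhere
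\]
\end{proof}

\begin{definition}[{\cite[Definition~3.9]{agr}}]
A graph is \emph{stably complete} when the following hold.
\begin{itemize}
\item[(S1)] There are finitely many vertices.
\item[(S2)] $\adj(v,v)\geq1$ for regular $v$.
\item[(S3)] $\adj(v,v)\geq2$ whenever two distinct simple cycles are based at $v$.
\item[(S4)] $\adj(v,w)=\infty$ whenever $v$ is an infinite emitter and $v\dm w$.
\item[(S5)] $\adj(v,w)\geq1$ whenever $v\dm w$.
\item[(S6)] Each infinite emitter $v$ with a loop satisfies $v\dm w\dm v$ for
some regular $w$.
\end{itemize}
\end{definition}

The next proposition serves only to show that condition~(1) of
Theorem~\ref{t:main} is not vacuous.

\begin{proposition}\label{p:exists}
If $E^0$ is finite, then $C^*(E)\otimes\BK\cong C^*(G)\otimes\BK$ for some stably
complete graph $G$.
\end{proposition}

\begin{proof}
A unital \csa{} is stably isomorphic to its full corners \cite{brown}, so by
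Lemma~\ref{l:cut} we may perform and undo cuts freely. We first arrange the
following two properties, and then maintain them.
\begin{itemize}
\item[(a)] $\adj(v,w)\in\{0,\infty\}$ whenever $v$ is an infinite emitter.
\item[(b)] If $x\dm x$, there is a cycle all of whose vertices $y$ are regular
and satisfy $x\dm y\dm x$.
\end{itemize}

\emph{Step 1.} For each infinite emitter $v$, choose a finite set
$T_v\subseteq s^{-1}(v)$ that contains all edges from $v$ to $w$ if
$\adj(v,w)<\infty$, and one such edge if $\adj(v,w)=\infty$. Form $D$ from $E$ by
adding, for each such $v$, a vertex $v'$ and an edge $g_v$ from $v$ to $v'$, and
letting the edges in $T_v$ start at $v'$ instead of $v$. Cutting $\bigcup_vT_v$
in $D$ gives back $E$. Cut the set of all $g_v$ instead. This removes each $g_v$
and gives each edge into $v$ a copy ending at $v'$. The resulting graph
satisfies~(a). In it, $v'$ is regular, receives from every vertex that $v$
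receives from, and emits to every vertex that $v$ emits to. So any occurrence of
an infinite emitter $v$ along a path, endpoints included, can be replaced by
$v'$. This gives~(b).

\emph{Step 2.} If a regular vertex $v$ has no loop, cut $s^{-1}(v)$. This deletes
$v$ and replaces $\adj(u,w)$ by $\adj(u,w)+\adj(u,v)\adj(v,w)$, where
$\infty\cdot0=0$. So (a) persists, and $\dm$ is unchanged on the remaining
vertices. Every cycle survives with $v$ omitted, so (b) persists. After finitely
many such cuts, (S2) holds.

\emph{Step 3.} Suppose that there are edges $u\to v\to w$ with $v\notin\{u,w\}$
and $\adj(u,w)\leq1$. Cut one edge from $v$ to $w$. This removes that edge and
adds $\adj(x,v)$ edges from $x$ to $w$, for every $x$. Since $v$ has a loop or
$\adj(v,w)=\infty$, no vertex is deleted and no entry of $\adj$ decreases, while
$\adj(u,w)$ increases. The relation $\dm$ and the properties (a), (b), and (S2)
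are preserved. The bounded integer $\sum_{x,y}\min\{\adj(x,y),2\}$ has grown, so
after finitely many such cuts we reach a graph $G$ in which
\begin{equation}\label{e:two}
\adj(u,w)\geq2\quad\text{whenever $u\to v\to w$ and $v\notin\{u,w\}$.}
\end{equation}
In particular, being joined by an edge is a transitive relation, which is (S5).
Now (a) gives (S4), and (b) gives (S6). If two distinct simple cycles at $u$ are
not both loops, one of them visits some $v\neq u$. Then $u\to v\to u$ by (S5),
and \eqref{e:two} gives (S3).
\end{proof}

\section{Hilbert modules over unital graph $C^*$-algebras}

In this section and the next, $G$ is a stably complete graph and $\B=C^*(G)$.

\begin{definition}
For $(v,U)$ as in Theorem~\ref{t:monoid}, we call the module
$P_{v,U}=p_{v,U}\B$, labelled by $(v,U)$, a \emph{piece at $v$}. It is
\emph{whole} if $U=\emptyset$, in which case we write $P_v$, and it is
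\emph{deficient} otherwise. A countable direct sum of pieces \emph{covers} $G$ if
for every $v\in G^0$ it has a summand at some $u\geq v$.
\end{definition}

Deficient pieces occur only at infinite emitters. Since
$s_es_e^*\B\cong P_{r(e)}$, we have
\begin{align}
P_v&\cong\bigoplus_{e\in s^{-1}(v)}P_{r(e)}
 &&\text{for regular $v$,}\label{e:reg}\\
P_{v,U}&\cong P_{v,V}\oplus\bigoplus_{e\in V\setminus U}P_{r(e)}
 &&\text{for pieces at $v$ with $U\subseteq V$.}\label{e:inf}
\end{align}

\begin{lemma}\label{l:pieces}
A Hilbert $\B$-module $X$ for which $\KK(X)$ is \spu{} is isomorphic to a
countable direct sum of pieces. If $X$ is full, this sum covers $G$.
\end{lemma}

\begin{proof}
If $a,b$ are projections and $\|ba-a\|$ is small, then $b$ is close to a
projection dominating $a$. So, after passing to a subsequence and perturbing,
$\KK(X)$ has an approximate unit of projections $0=a_0\leq a_1\leq\cdots$. Then
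$X=\bigoplus_kX_k$, where $X_k=(a_k-a_{k-1})X$. The identity of $X_k$ is compact,
so $X_k\cong p\B^m$ for some $m$ and some projection $p\in\mathsf M_m(\B)$
\cite[Section~15.4]{wo}. By Theorem~\ref{t:monoid}, $X_k$ is isomorphic to a
finite sum of pieces.

Let $H$ be the hereditary set of those $v$ for which there is a summand at some
$u\geq v$, and let $G'$ be the subgraph induced on $G^0\setminus H$. By (S2), a
regular vertex outside $H$ is still regular in $G'$. Hence there is a surjection
$\B\to C^*(G')$ that preserves the generators belonging to $G'$ and kills the
others. It kills all inner products of $X$. If $X$ is full, this forces $H=G^0$.
\end{proof}

The exchange rule says that a piece can supply what is missing from any piece at
or below its own vertex, and still remain a piece.

\begin{lemma}\label{l:repair}
Let $u\geq v$, let $Q$ be a piece at $u$, and let $R$ be a piece at $v$. If
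$u\neq v$, we also allow $R=0$. Then $Q\cong Y\oplus Q'$, where $Q'$ is a piece
at $u$, and $R\oplus Y$ is isomorphic to a finite sum of whole pieces, one of
which is $P_v$.
\end{lemma}

\begin{proof}
Call $w$ \emph{available} if $\adj(u,w)>\delta_{u,w}$. For such $w$, every piece
at $u$ is isomorphic to the sum of a piece at $u$, a copy of $P_w$, and finitely
many further whole pieces. Indeed, for regular $u$ this follows from
\eqref{e:reg}, since $u$ emits a loop and another edge to $w$. For an infinite
emitter it follows from \eqref{e:inf}, since by (S4) we can enlarge $U$ by an
edge to $w$. By repetition, we can write $Q\cong Y\oplus Q'$ with $Q'$ a piece at
$u$ and $Y$ a finite sum of whole pieces that includes any prescribed finite list
of whole pieces at available vertices.

If $R=0$, we prescribe $P_v$; here $v$ is available by (S5). If $R=P_{v,U}$, we
prescribe $(P_{r(e)})_{e\in U}$, which completes $R$ to $P_v$ by \eqref{e:inf}.
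It remains to see that $r(e)$ is available for $e\in U$. If $r(e)\neq u$, this is
(S5). If $r(e)=u$, then $\adj(v,u)=\infty$ by (S4). As $u\geq v$, infinitely many
simple cycles are then based at $u$, and (S3) applies.
\end{proof}

\begin{proposition}\label{p:normal}
Let $X$ be a countable direct sum of pieces that covers $G$. Then there are a
finite set $T$ of edges emitted by sources, and numbers
$n_v\in\N\cup\{\infty\}$, such that
\[
X\cong\bigoplus_{v\in G^0}(qp_v\B)^{\oplus n_v},
\qquad\text{where } q=1-\sum_{f\in T}s_fs_f^* .
\]
\end{proposition}

\begin{proof}
Using Lemma~\ref{l:repair} with $R=0$, we first arrange that there is a summand
at every vertex. Each later change preserves this.

Suppose that there are infinitely many deficient summands at $v$, and list them
as $R_1,R_2,\ldots$. We let each one complete its predecessor. Starting from
$R_1'=R_1$, Lemma~\ref{l:repair} with $u=v$ recursively gives
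$R_{k+1}\cong Y_k\oplus R_{k+1}'$, where $R_{k+1}'$ is a piece at $v$ and
$R_k'\oplus Y_k$ is isomorphic to a sum of whole pieces including $P_v$. Then
\[
\bigoplus_{k}R_k\cong R_1'\oplus(Y_1\oplus R_2')\oplus(Y_2\oplus R_3')\oplus\cdots
\cong\bigoplus_k(R_k'\oplus Y_k),
\]
so the $R_k$ can all be traded for whole pieces. As $G^0$ is finite, we may
therefore assume that only finitely many summands are deficient.

Let $R$ be a deficient summand at a vertex $v$ that is not a source. There is a
vertex $u\geq v$ that is regular or a source. Indeed, walking backwards from $v$
we reach a source or a cycle, and in the latter case (S5) and (S6) provide a
regular $u$. Note that $u\neq v$. Take a summand $Q$ at $u$, and use
Lemma~\ref{l:repair} to replace $R\oplus Q$ by whole pieces and a piece $Q'$ at
$u$. Either $u$ is a source, or $u$ is regular and $Q'$ is whole. After finitely
many such steps, all deficient summands are at sources.

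Let $T$ be the union of the sets $U$ over the finitely many deficient summands
$P_{v,U}$. By \eqref{e:inf} with $V=T\cap s^{-1}(v)$, every summand at $v$ is
isomorphic to the sum of $P_{v,V}=qp_v\B$ and some pieces $P_{r(f)}$ with
$f\in T$. Since $r(f)$ is not a source, $P_{r(f)}=qp_{r(f)}\B$. Collecting terms
finishes the proof.
\end{proof}

\begin{example}
One cannot always take $T=\emptyset$. Let $G$ consist of infinitely many edges
from a source $v$ to a sink $w$. Then $K_0(\B)$ is free on $[p_v]$ and $[p_w]$,
and $P_{v,\{e\}}$ has class $[p_v]-[p_w]$, so it is not a sum of whole pieces.
\end{example}

\section{Corners of stabilized graph $C^*$-algebras}

The \emph{stabilization} $SG$ is formed by attaching to each vertex $v=v^0$ of
$G$ an infinite head $\cdots\to v^2\to v^1\to v^0$.

\begin{proposition}\label{p:heads}
Let $X$ be a countable direct sum of pieces that covers $G$. Then
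$\KK(X)\cong C^*(F)$ for some graph $F$ with $G\CKsub F\CKsub SG$.
\end{proposition}

\begin{proof}
Take $T$, $q$, and $n_v$ from Proposition~\ref{p:normal}. Since no edge ends in
$s(T)$, the set $T$ is cuttable and every block is a single edge. By (S2) and
(S4), each edge in $T$ has infinitely many parallel edges. So $G/T$ is $G$ with
the edges in $T$ deleted, and it has the same vertices and the same adjacency
matrix as $G$. Lemma~\ref{l:cut} thus gives an isomorphism $\B\to q\B q$ with
$p_v\mapsto qp_v$. By \eqref{e:corner}, and then \eqref{e:matrix} with
$a_i=\sum_{v\,:\,n_v>i}p_v$, we get
$\KK(X)\cong\KK\big(\bigoplus_vP_v^{\oplus n_v}\big)\cong\mathfrak D$, where
\[
\mathfrak D=\clspan\{p_vbp_w\otimes e_{i,j}\mid
b\in\B,\ v,w\in G^0,\ 0\leq i<n_v,\ 0\leq j<n_w\}.
\]

Let $F$ consist of the vertices $v^i$ of $SG$ with $0\leq i<n_v$ and all the
edges they emit. Since every $n_v\geq1$, we have $G\CKsub F\CKsub SG$. Assign
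$p_v\otimes e_{i,i}$ to the vertex $v^i$, assign $s_e\otimes e_{0,0}$ to
$e\in G^1$, and assign $p_v\otimes e_{i,i-1}$ to the edge $v^i\to v^{i-1}$. This
is a Cuntz--Krieger $F$-family in $\mathfrak D$. The algebra it generates
contains $\B\otimes e_{0,0}$ and all $p_v\otimes e_{i,0}$ with $i<n_v$, so it is
$\mathfrak D$. Let $\gamma$ be the gauge action on $\B$, given by
$\gamma_z(p_v)=p_v$ and $\gamma_z(s_e)=zs_e$. Theorem~\ref{t:giut} applies with
$\beta_z(b\otimes e_{i,j})=z^{i-j}\gamma_z(b)\otimes e_{i,j}$, and so
$C^*(F)\cong\mathfrak D$.
\end{proof}

\section{Morita equivalence and hereditary $C^*$-subalgebras}

\begin{theorem}[{\cite[Theorem~6.1]{agr}}]\label{t:main}
Suppose that the \csa{} $\A$ is strongly Morita equivalent to $C^*(E)$, where
$E^0$ is finite. The following conditions are equivalent.
\begin{enumerate}
\item Whenever $G$ is stably complete and
$C^*(G)\otimes\BK\cong C^*(E)\otimes\BK$, we have $\A\cong C^*(F)$ for some graph
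$F$ with $G\CKsub F\CKsub SG$.
\item $\A\cong C^*(F)$ for some graph $F$.
\item $\A$ is \spu{}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:exists}, (1) implies (2), and we have already noted that
(2) implies (3). Assume (3), and let $G$ be as in (1). Then $\A$ is strongly
Morita equivalent to $C^*(G)$, so $\A\cong\KK(X)$ for a full Hilbert
$C^*(G)$-module $X$. Lemma~\ref{l:pieces} and Proposition~\ref{p:heads} give the
graph $F$.
\end{proof}

\begin{corollary}[{\cite[Corollary~6.5]{agr}}]\label{c:hereditary}
Suppose that $E^0$ is finite. A hereditary \cssa{} $\A$ of $C^*(E)\otimes\BK$ is
isomorphic to a graph \csa{} exactly when it is \spu{}. In that case, whenever
$G$ is stably complete and $C^*(G)\otimes\BK\cong C^*(E)\otimes\BK$, we have
$\A\cong C^*(F)$ with $G_H\CKsub F\CKsub S(G_H)$ for some hereditary set
$H\subseteq G^0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:exists}, it suffices to find $H$ and $F$ when $\A$ is
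\spu{} and $G$ is given. Put $\B=C^*(G)$, regard $\A$ as a hereditary \cssa{} of
$\B\otimes\BK=\KK(\ell^2(\B))$, and let $X$ be the closed span of
$\A\,\ell^2(\B)$. Then $\KK(X)\cong\clspan\,\A(\B\otimes\BK)\A=\A$. By
Lemma~\ref{l:pieces}, $X\cong\bigoplus_iP_{v_i,U_i}$. Let
$H=\{v\mid v_i\geq v\text{ for some }i\}$ and $p_H=\sum_{v\in H}p_v$. Paths
starting in $H$ stay in $G_H$. Hence $G_H$ is stably complete, and
Theorem~\ref{t:giut} identifies $C^*(G_H)$ with $p_H\B p_H$, generator by
generator. By \eqref{e:corner},
$\A\cong\KK\big(\bigoplus_ip_{v_i,U_i}C^*(G_H)\big)$. This sum covers $G_H$, so
Proposition~\ref{p:heads} applies.
\end{proof}

\end{document}
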